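\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem 1$'$}
\newtheorem*{thmB}{Theorem 2$'$}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Cost of Private Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how many times a differentially private algorithm must be run in order to release one of its good outputs. The algorithm is $\eps$-private. The release must be $(2+\eta)\eps$-private and rank in the top fraction $p$ with probability $1-\beta$. Random stopping achieves this with $O(p^{-1}\beta^{-1/\eta})$ runs. We prove a matching lower bound for all black-box methods. For small $p$, random stopping is within a factor $1.53\,e^{\eps}$ of the optimum. When scores take only $m+1$ values, a different method does polynomially better, and the optimal exponent of $1/\beta$ is $(1-(1+\eta)^{-m})/\eta$.
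\end{abstract}

\maketitle

\section{Introduction}

Imagine that you train a model on confidential records with a differentially private algorithm. The algorithm is randomized and some runs turn out badly, so you run it several times and publish a good result. Without privacy, the chance of publishing a bad model falls exponentially in the number of runs. With privacy, your choice among the runs reveals something about the records. How many runs do you need if this extra leakage has to stay small?

We work in the model of Liu and Talwar (2019). Each run of an $\eps$-private base algorithm yields a candidate with a score. A \emph{selector} does not know the distribution of candidates. It draws them one at a time, decides when to stop, and returns one of them. Its output must be $(2+\eta)\eps$-private for every $\eps$-private base algorithm, and must rank in the top fraction $p$ except with probability $\beta$. Its \emph{cost} is the expected number of draws in the worst case.

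The standard selectors draw a random number of candidates and return the best. They cost $O(p^{-1}\beta^{-1/\eta})$, which explodes as the privacy factor approaches two. They also discard much information, since they look at the scores only to find the maximum. The known lower bounds leave room for far better selectors, as their exponent stays bounded when $\eta\to0$.

Our first result closes this gap. For real-valued scores, the least possible cost is
\[
\Theta\big(p^{-1}\beta^{-1/\eta}\big).
\]
The constants are explicit. As $p\to0$, our upper and lower bounds differ by a factor below $1.53\,e^\eps$, for every $\eta>0$. In particular, the privacy factor three of Liu and Talwar is the smallest at which their cost $O(1/(p\beta))$ can be had. At privacy factor exactly two, the cost is $p^{-1/\beta+o(1)}$. We also show that competing with the best of $K$ base algorithms costs $\Theta(K\beta^{-1/\eta})$, even if the selector chooses adaptively which one to run (Appendix C).

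Our second result concerns scores with finitely many values, such as pass and fail. With $m+1$ values, the least possible cost is $\beta^{-x_m+o(1)}$, where
\begin{equation}\label{e:xm}
x_m=\sum_{i=1}^m(1+\eta)^{-i}=\frac{1-(1+\eta)^{-m}}{\eta}.
\end{equation}
A new selector attains this exponent by comparing how often each score appears with how often higher scores appear. For pass--fail scores and privacy factor three, it reduces the cost from $\beta^{-1}$ to $\beta^{-1/2+o(1)}$.

Two facts drive the lower bounds. First, publishing the chosen candidate uses up one $\eps$ of the privacy budget, whatever the selector does. Only $(1+\eta)\eps$ remains for deciding which score to favour. Second, when scores are unrestricted, neither their numerical values nor adaptive stopping is of any use.

\subsection*{Earlier Bounds on the Cost}
Private amplification by repetition goes back to Gupta et al.\ (2010). Liu and Talwar (2019) obtain privacy factor three with a geometric number of draws, and show that a factor of two is unavoidable. They also approach factor two with a much slower method, and leave the improvement of its running time open. Papernot and Steinke (2022) obtain factor $2+\eta$ with a truncated negative binomial number of draws, and factor two with a logarithmically distributed number. Cohen et al.\ (2023) obtain factor $2+\eta$ with a beta-binomial number. Our upper bounds for real-valued scores use the selectors of these last two papers. What is new in that setting is the converse.

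The closest work is Talwar (2024), who shows that privacy factor $c$ forces a cost of $\beta^{-\Omega(1/c)}$. This identifies the exponent up to a constant factor for large $c$. We show that the exponent is exactly $1/(c-2)$ for every $c>2$.

\subsection*{Other Related Literature}
Koskela et al.\ (2024) and Xiang et al.\ (2024) refine the privacy analysis of returning the best run, and Ghazi et al.\ (2025) give ex-post guarantees. Chaturvedi et al.\ (2026) prove upper and lower bounds for generalized private testing, where the output is a verdict on each of a sequence of algorithms rather than a sample.

Two of our tools are borrowed. Chaining a privacy guarantee through a sequence of neighbouring inputs is the basis of packing arguments (Hardt and Talwar, 2010). The use of Ramsey's theorem to make an algorithm depend only on order is due to Moran et al.\ (1985). It has been applied to stopping with an unknown distribution by Correa et al.\ (2019), and to private learning by Alon et al.\ (2019).

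\section{Model}

\subsection{Setting}
A \emph{candidate} is a pair $(s,\ell)$. Its \emph{score} $s$ lies in a given Borel set $S\subset\R$. Its \emph{content} $\ell\in[0,1]$ encodes everything else, such as a trained model. A \emph{source} is a probability distribution $P$ over candidates.

A \emph{selector} $A$ is a measurable randomized procedure that draws independent candidates from an unknown source. When it stops, it returns one of the candidates drawn or it abstains. Both decisions may depend on everything it has seen. We write $A(P)$ for the distribution of its output. Its \emph{cost} is the supremum over $P$ of the expected number of draws. We consider only selectors with finite cost.

\subsection{Privacy and Accuracy}
Fix $\eps>0$, $\eta\ge0$, and $p,\beta\in(0,1)$. A selector may depend on all four. Throughout,
\[
a=e^\eps\qquad\text{and}\qquad\kappa=1+\eta.
\]
Two distributions $P$ and $P'$ are \emph{close} if $P(E)\le aP'(E)$ and $P'(E)\le aP(E)$ for every event $E$. Two numbers in $[0,1]$ are close if the Bernoulli distributions with these means are close. A selector is \emph{$\delta$-approximately private} if
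\[
A(P)(E)\le a^{2+\eta}A(P')(E)+\delta
\]
for all close $P,P'$ and all events $E$. It is \emph{private} if this holds with $\delta=0$.

A candidate with score $s$ is \emph{good} for $P$ if $P(\text{score}>s)\le p$. A selector is \emph{accurate} if, under every source, it returns a good candidate with probability at least $1-\beta$. Abstaining counts as a failure.

\subsection{Interpretation}
An algorithm is $\eps$-differentially private if its output distributions on neighbouring datasets are close (Dwork et al., 2006). Every close pair arises in this way, already for a dataset of one bit. So a selector is private exactly when it turns every $\eps$-private base algorithm into a $(2+\eta)\eps$-private one.

The case $p=1/2$ is known as better-than-median selection. Small $p$ arises in hyperparameter tuning, where each run tries a random configuration and few configurations work well.

\subsection{First Observations}

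\subsubsection{Selecting by rank}
A \emph{rank selector} draws integers $0\le r\le n$ from a fixed distribution $\mu$. It then draws $n$ candidates and returns the $r$-th best, breaking ties at random. It abstains if $r=0$. Its \emph{quantile density} is
\[
g(u)=\sum_{1\le r\le n}\mu(n,r)\,n\binom{n-1}{r-1}u^{r-1}(1-u)^{n-r},\qquad u\in[0,1],
\]
where $u$ is the fraction of candidates that beat the output. Each term is at most $n\mu(n,r)$ and the cost is finite, so $g$ is continuous.

\begin{proposition}\label{p:rank}
A rank selector is private and accurate for every score set if
\begin{equation}\label{e:g}
g(u)\le a^\kappa g(v)\ \text{ for all close $u,v$,}\qquad\text{and}\qquad\int_0^pg(u)\,\df u\ge1-\beta.
\end{equation}
\end{proposition}

For selectors that return the best draw, this is the generating function argument of Papernot and Steinke (2022). Appendix A.1 gives the proof.

\subsubsection{The price of publishing the content}
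Let $S=\{0,\dots,m\}$. For a distribution $\pi$ on $S$, let $P_\pi$ be the source with score distribution $\pi$ and independent uniform content. Let $q_k(\pi)$ be the probability that a given selector returns score $k$ under $P_\pi$.

\begin{proposition}\label{p:content}
Let the selector be $\delta$-approximately private. Let $\pi$ and $\pi'$ be close and have full support, and let $\pi'_k/\pi_k\le a^{1-2\theta}$ for some $\theta\in(0,1/2]$. Then
\[
q_k(\pi)\le a^\kappa\,\frac{\pi_k}{\pi'_k}\,q_k(\pi')+\frac\delta\theta.
\]
\end{proposition}

When $\pi'_k/\pi_k$ is nearly $a$, the multiplier is nearly $a^\eta$, far below the $a^{2+\eta}$ in the definition of privacy. The reason is that a source can make score $k$ more likely while making a finely scattered set of contents less likely. The selector cannot detect this set, yet its output must be private on it. Appendix A.2 gives the proof.

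\section{Finite Score Sets}

In this section $S=\{0,\dots,m\}$ with $m\ge1$, and $\eta>0$. We hold $\eps,\eta,p,m$ fixed and let $\beta\to0$. Recall $x_m$ from \eqref{e:xm}.

\begin{theorem}\label{t:finite}
For the score set $\{0,\dots,m\}$,

(a) every private and accurate selector has cost $\Omega(\beta^{-x_m})$;

(b) some private and accurate selector has cost $\beta^{-x_m+o(1)}$.
\end{theorem}

Approximate privacy does not change the exponent.

\begin{thmA}
Let $\delta\le\beta$. Every accurate and $\delta$-approximately private selector for $\{0,\dots,m\}$ has cost at least $\beta^{-x_m+o(1)}$. For real-valued scores, its cost is at least $\beta^{-1/\eta+o(1)}$.
\end{thmA}

The exponent can be read off as follows. Suppose that score $k+1$ is rare. Making it common takes about $\eps^{-1}\ln(1/\pi_{k+1})$ steps between close sources, after which returning score $k$ is a failure. Proposition \ref{p:content} then limits $q_k(\pi)$ to about $\beta\pi_k/\pi_{k+1}^\kappa$. If every score is rarer than the previous one, but not so rare that this bound reaches one, the selector has to return the top score. The borderline case is $\pi_k=\beta^{x_k}$, because
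\begin{equation}\label{e:rec}
x_0=0\qquad\text{and}\qquad\kappa x_{k+1}=1+x_k.
\end{equation}
Finding the top score then takes $\beta^{-x_m}$ draws. Table 1 shows how quickly $x_m$ approaches $1/\eta$.

\begin{table}[ht]
\[
\begin{array}{c|cccccc}
m&1&2&3&5&10&\infty\\\hline
\eta=1/2&0.667&1.111&1.407&1.737&1.965&2\\
\eta=1&0.500&0.750&0.875&0.969&0.999&1\\
\eta=2&0.333&0.444&0.481&0.498&0.500&0.5
\end{array}
\]
\caption{The optimal exponent $x_m$.}
\end{table}

\subsection{Proof of Theorems 1 and 1$'$}\label{s:finiteproof}
We begin with the lower bounds. Let $c_0=(1-1/a)/3$. The next proposition, proved in Appendix A.3, makes the above estimate precise.

\begin{proposition}\label{p:chain}
There is a constant $C$, depending only on $\eps,\eta,p$, with the following property. If $\pi_0\ge1-c_0$ and $\pi_1\ge\dots\ge\pi_m>0$, then every accurate and $\delta$-approximately private selector satisfies
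\[
q_k(\pi)\le C\Big(\beta+\delta\ln^2\frac1{\pi_{k+1}}\Big)\frac{\pi_k}{\pi_{k+1}^\kappa}\qquad\text{for all }k<m.
\]
\end{proposition}

Take $\pi_k=t^{x_k}$ for $k\ge1$, with the remaining mass on score $0$. For small $t$, Proposition \ref{p:chain} applies, and \eqref{e:rec} gives $\pi_k/\pi_{k+1}^\kappa\le1/t$. If $\delta=0$, set $t=4mC\beta$. If $0<\delta\le\beta$, set $t=\beta\ln^3(1/\beta)$. In both cases $\sum_{k<m}q_k(\pi)\le1/4$ for small $\beta$.

The selector abstains with probability at most $\beta\le1/4$, so $q_m(\pi)\ge1/2$. If its cost is $T$, then by Wald's identity it sees at most $T\pi_m$ candidates with score $m$ in expectation. Hence $T\ge t^{-x_m}/2$. This proves Theorem \ref{t:finite}(a) and the first claim of Theorem 1$'$. The second claim follows because a selector for $\R$ also works for every $\{0,\dots,m\}$, and $x_m\to1/\eta$.

We turn to Theorem \ref{t:finite}(b). Fix $\gamma\in(1,\kappa)$, put $L=1+\gamma$, and choose $\sigma\in(0,1)$ so small that
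\begin{equation}\label{e:sigma}
\gamma+2(1+\gamma)(2+\gamma)(m+1)\sigma\le\kappa.
\end{equation}
Let $b\ge1/\sigma$ and $n>0$ be parameters. For a vector $M=(M_0,\dots,M_m)$ of score counts, write $M_{>k}=\sum_{j>k}M_j$, and define
\begin{gather*}
B_k=b\,(L+M_{>k})^\gamma\ \text{ for }k<m,\qquad B_m=1/\sigma,\\
w_k=(M_k^\sigma+B_k^\sigma)^{-1/\sigma},\qquad Z=\sum_{k}M_kw_k,\qquad h_k=\frac{w_k}{\max\{Z,1/2\}}.
\end{gather*}
The total weight of score $k$ is $M_kw_k=\phi(M_k/B_k)$, where $\phi(z)=z(1+z^\sigma)^{-1/\sigma}$ increases from $0$ to $1$. So a score receives substantial weight only when its count exceeds the threshold $B_k$.

Our selector abstains at once with probability $\beta/2$. Otherwise it draws a Poisson number of candidates with mean $n$ and computes their count vector $M$. It returns each candidate with score $k$ with probability $h_k(M)$, and abstains with the remaining probability.

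Let $\one_k$ be the $k$-th unit vector, and let $\bar h_k(\lambda)=\E\,h_k(N+\one_k)$, where the $N_j$ are independent Poisson variables with means $\lambda_j$. The following is proved in Appendix A.4.

\begin{proposition}\label{p:stable}
If $\lambda_j/a\le\lambda'_j\le a\lambda_j$ for all $j$, then $\bar h_k(\lambda)\le a^\kappa\bar h_k(\lambda')$ for all $k$.
\end{proposition}

\emph{Abstention.} Let $z_0=\phi^{-1}(1/2)\ge1$. If $Z<1/2$, then $M_k<z_0B_k$ for all $k$. In that case the numbers $y_k=L+\sum_{j\ge k}M_j$ satisfy
\[
y_m\le L+z_0/\sigma\qquad\text{and}\qquad y_k\le y_{k+1}+z_0b\,y_{k+1}^\gamma\le2z_0b\,y_{k+1}^\gamma.
\]
Hence $y_0\le C_1b^d$, where $d=1+\gamma+\dots+\gamma^{m-1}$ and $C_1$ does not depend on $b$. Set $n=2C_1b^d$. Then $Z<1/2$ requires fewer than $n/2$ draws. By the Chernoff bound, the probability of abstaining lies in $[\beta/2,\ \beta/2+e^{-n/8}]$ under every source.

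\emph{Accuracy.} Suppose that some score is not good, and let $k$ be the highest such score. Then $k<m$ and $\E M_{>k}>np$. So $M_{>k}\ge np/2$ except with probability $e^{-np/8}$. On this event, $h_j\le2/B_j\le2/(b(np/2)^\gamma)$ for all $j\le k$. The failure probability is therefore at most
\[
\frac\beta2+e^{-n/8}+e^{-np/8}+\frac{2n}{b\,(np/2)^\gamma}.
\]
Since $1+(\gamma-1)d=\gamma^m$, the last term is a constant times $b^{-\gamma^m}$. Choose $b$ so that it equals $\beta/4$. Then $n=\Theta(\beta^{-d/\gamma^m})$, and both exponential terms are $o(\beta)$. For small $\beta$, we have $b\ge1/\sigma$ and the selector is accurate.

\emph{Privacy.} Let $P$ have score distribution $\pi$. Seen from any one draw of a Poisson sample, the other draws again form a Poisson sample with mean $n$. So, at a candidate with score $k$, the output has density $(1-\beta/2)\,n\,\bar h_k(n\pi)$ with respect to $P$. If $P$ is replaced by a close source, the measure $P$ changes by a factor of at most $a$. By Proposition \ref{p:stable}, the density changes by a factor of at most $a^\kappa$. The abstention probability changes by a factor of at most $1+2e^{-n/8}/\beta$, which is below $a$ for small $\beta$. Thus the selector is private.

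Its cost is at most $n$, and $d/\gamma^m=\sum_{i=1}^m\gamma^{-i}$ tends to $x_m$ as $\gamma\uparrow\kappa$. This proves Theorem \ref{t:finite}(b). \qed

\section{General Scores}

Now let $S=\R$, and let $T^*$ be the infimum of the costs of private and accurate selectors. We track the dependence on $p$ and the constants as well. The lower bounds in this section make no use of contents.

\subsection{Ranks Are Enough}
A selector could estimate the distribution of scores, stop when the leader is far ahead, or exploit ties. None of this lowers the worst-case cost.

\begin{proposition}\label{p:ramsey}
If a private and accurate selector has cost $T$, then some rank selector with cost at most $T$ satisfies \eqref{e:g}.
\end{proposition}

Appendix B.1 gives the proof. Together with Proposition \ref{p:rank}, this shows that $T^*$ is exactly the infimum of the costs of rank selectors that satisfy \eqref{e:g}. A requirement on all pairs of sources has become an inequality for one function on $[0,1]$.

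\subsection{Output Quantiles Have Heavy Tails}
Condition \eqref{e:g} prevents $g$ from falling faster than about $u^{-1-\eta}$ for small $u$. To put little mass beyond $p$, the density must then be concentrated far below $p$, and such candidates take many draws to find. To state this precisely, let
\[
\rho=\frac p{1-p}\qquad\text{and}\qquad W=\int_1^\infty\frac{\df t}{t^{1+\eta}(1+a\rho t)^2}.
\]

\begin{proposition}\label{p:tail}
If a private and accurate selector has cost $T$, then $T\rho\ge\ln(1/\beta)$, and
\begin{equation}\label{e:master}
e^{-Ty}\le\beta\left(1+\frac1W\int_{y/(a\rho)}^1\frac{\df t}{t^{1+\eta}}\right)\qquad\text{for all }y\in(0,\rho].
\end{equation}
\end{proposition}

Appendix B.2 gives the proof.

\subsection{The Optimal Cost}
For $\eta>0$, let $\omega=\eta W$. This number lies in $(0,1)$, decreases in $p$, and tends to $1$ as $p\to0$.

\begin{theorem}\label{t:main}
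Let $\eta>0$ and $\beta\le e^{-\eta}$. Then
\[
\frac{\eta\,(1-p)\,\omega^{1/\eta}}{e^{1+\eps}}\cdot\frac1{p\,\beta^{1/\eta}}\ \le\ T^*\ \le\ \frac\eta{1+\eta}\left\lceil\frac{\Gamma(1+\eta)^{1/\eta}}{p\,\beta^{1/\eta}}\right\rceil.
\]
In particular,

(a) for fixed $\eps$ and $\eta$, we have $T^*=\Theta(p^{-1}\beta^{-1/\eta})$ uniformly in $p\le1/2$ and $\beta$;

(b) as $p\to0$, the ratio of the two bounds tends to a limit below $1.53\,e^\eps$.
\end{theorem}

The upper bound is attained by the selector of Cohen et al.\ (2023), which never makes more than $(1+\eta)/\eta$ times its expected number of draws. So part (a) also holds if cost means the maximum number of draws. The limit in part (b) is $e^{1+\eps}\Gamma(1+\eta)^{1/\eta}/(1+\eta)$. It is about $1.36\,e^\eps$ at $\eta=1$, and it tends to $e^\eps$ as $\eta\to\infty$.

At privacy factor exactly two, the cost is exponential in $1/\beta$.

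\begin{thmB}
Let $\eta=0$ and fix $\eps$. Then

(a) $T^*=p^{-1/\beta+o(1)}$ as $p\to0$ with $\beta$ fixed;

(b) $\ln T^*=\Theta(1/\beta)$ as $\beta\to0$ with $p$ fixed.
\end{thmB}

Here the upper bound is attained by the logarithmic selector of Papernot and Steinke (2022). Both theorems are proved in Appendix B.3.

\section{Conclusion}

The steep cost of random stopping near privacy factor two belongs to the problem itself. With unrestricted scores, no black-box selector improves on it by more than a constant factor. With few score values a polynomial saving is possible, but the saving in the exponent shrinks geometrically as values are added.

Some questions remain. We have not determined the exact constant in Theorem \ref{t:main}, or whether the $o(1)$ in Theorem \ref{t:finite}(b) can be removed. Our results also take the guarantee of the base algorithm to be pure differential privacy. Finding the optimal selector under R\'enyi or Gaussian privacy is a natural next step.

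\section*{Appendix A. Preliminaries and Finite Score Sets}

\subsection*{A.1. Proof of Proposition \ref{p:rank}}
Attach an independent uniform tie-breaker to each candidate, and order candidates by score and then by tie-breaker. Close sources remain close. Let $u_P(y)$ be the probability that a draw from $P$ beats the candidate $y$. Then $u_P(Y)$ is uniform when $Y$ is drawn from $P$, and the output has density $g(u_P(y))$ with respect to $P$.

If $P$ and $P'$ are close, so are $u_P(y)$ and $u_{P'}(y)$. By \eqref{e:g}, the output distributions then differ by a factor of at most $a\cdot a^\kappa$ on candidates. The abstention probability does not depend on the source. Discarding the tie-breaker preserves these bounds, so the selector is private. Finally, $y$ is good whenever $u_P(y)\le p$, and the output satisfies this with probability $\int_0^pg\ge1-\beta$. \qed

\subsection*{A.2. Proof of Proposition \ref{p:content}}
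Let $r=\pi'_k/\pi_k$, and define $r'$ by $r=\theta/a+(1-\theta)r'$. By the inequality of arithmetic and geometric means,
\[
1/a\le r\le a^{1-2\theta}\le\theta/a+(1-\theta)a.
\]
Hence $r'\in[1/a,a]$.

For a positive integer $\nu$, let $E_\nu$ be the set of candidates $(k,\ell)$ such that the fractional part of $\nu\ell$ is below $\theta$. Define a source $Q_\nu$ by its density with respect to $P_\pi$. The density is $1/a$ on $E_\nu$, is $r'$ on the other candidates with score $k$, and is $\pi'_j/\pi_j$ on each score $j\ne k$. Then $Q_\nu$ is close to $P_\pi$ and has score distribution $\pi'$.

We use Fej\'er's lemma. If $\alpha$ is bounded and measurable on $[0,1]^n$, and $\chi_1,\dots,\chi_n$ are bounded, measurable and $1$-periodic, then
\[
\lim_{\nu\to\infty}\int\alpha(\ell)\prod_j\chi_j(\nu\ell_j)\,\df\ell=\int\alpha(\ell)\,\df\ell\ \prod_j\int_0^1\chi_j.
\]
This is immediate for continuous $\alpha$, and follows in general by approximation in $L^1$.

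Fix $n$, the scores of the first $n$ draws, and a position $i\le n$ that has score $k$. Let $\alpha(\ell_1,\dots,\ell_n)$ be the probability that, given these scores and contents, the selector stops after exactly $n$ draws and returns the $i$-th. This function does not depend on $\nu$. Under $Q_\nu$, the conditional density of each content is a $1$-periodic function of $\nu\ell_j$ with mean one. Restricting the $i$-th candidate to $E_\nu$ changes the mean of the $i$-th function to $\theta/(ar)$. Under $P_\pi$, the corresponding mean is $\theta$.

Apply the lemma, and sum over $n$, the scores, and $i$. If the cost is $T$, the terms with $n>n_0$ contribute at most $T/n_0$ for every $\nu$, so the sum and the limit can be exchanged. We obtain
\[
A(P_\pi)(E_\nu)\to\theta\,q_k(\pi)\qquad\text{and}\qquad A(Q_\nu)(E_\nu)\to\frac\theta{ar}\,q_k(\pi').
\]
Privacy gives $\theta q_k(\pi)\le a^{2+\eta}\,\theta q_k(\pi')/(ar)+\delta$. Divide by $\theta$. \qed

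\subsection*{A.3. Proof of Proposition \ref{p:chain}}
We move from $\pi$ to a distribution under which score $k$ is not good, in two phases.

The first phase has $J=\lceil\eps^{-1}\ln(c_0/\pi_{k+1})\rceil+1$ steps. Each step multiplies the mass of $k+1$ by $(c_0/\pi_{k+1})^{1/J}$. If $k\ge1$, it also multiplies the mass of $k$ by $(c_0/\pi_k)^{1/J}$. These factors lie in $[1,a^{1-1/J}]$. The added mass is taken from score $0$. Its mass stays at least $1-3c_0=1/a$, so each step multiplies it by a factor in $[1/a,1]$.

For the second phase, let $\zeta=(1-1/a)c_0$, and let $J'$ be the least integer with $(1-\zeta)^{J'}<1-p$. Each of its $J'$ steps multiplies all masses by $1-\zeta\ge1/a$ and then adds $\zeta$ to score $k+1$. The mass of $k+1$ is at least $c_0$, so it grows by a factor of at most $1+\zeta/c_0=2-1/a\le a$.

Consecutive distributions are therefore close. The final one, $\tilde\pi$, has $\tilde\pi_{k+1}>p$, and accuracy gives $q_k(\tilde\pi)\le\beta$.

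Proposition \ref{p:content} applies to every step with $\theta=1/(2J)$. Its multiplier is at least one in every step, since $\kappa\ge1$. Iterating it yields
\[
q_k(\pi)\le a^{\kappa(J+J')}\,\frac{\pi_k}{\tilde\pi_k}\,\big(\beta+2J(J+J')\delta\big).
\]
Here $a^J\le a^2/\pi_{k+1}$ and $\tilde\pi_k\ge\min\{c_0,1/a\}(1-\zeta)^{J'}$. Moreover, $J'$ depends only on $\eps$ and $p$, and $J=O(\ln(1/\pi_{k+1}))$ because $\pi_{k+1}\le1/3$. The claim follows. \qed

\subsection*{A.4. Proof of Proposition \ref{p:stable}}
Fix $k$ and a count vector $N$, and let $M=N+\one_k$. We first show that
\begin{equation}\label{e:local}
\sum_{j:N_j\ge1}N_j\left|\frac{h_k(M-\one_j)}{h_k(M)}-1\right|\le\kappa.
\end{equation}

\emph{Step 1. The weight.} For $N_j\ge1$, let $R_j=w_k(M-\one_j)/w_k(M)\ge1$. The function $-\ln w_k$ is convex in $(\ln M_k,\ln B_k)$. Its gradient at $M$ is $(\xi,1-\xi)$, where $\xi=M_k^\sigma/(M_k^\sigma+B_k^\sigma)$.

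For $j<k$, we have $R_j=1$. For $j=k$, convexity gives
\[
R_k\le(1+1/N_k)^\xi\le1+\xi/N_k.
\]
For $j>k$, put $y=L+N_{>k}$ and $t=\gamma(1-\xi)$. Then $y-1-t\ge N_{>k}$, and convexity gives
\[
R_j\le\Big(\frac y{y-1}\Big)^t\le e^{t/(y-1)}\le1+\frac t{y-1-t}\le1+\frac t{N_{>k}}.
\]
Thus $\sum_jN_j(R_j-1)\le\xi+\gamma(1-\xi)\le\gamma$. In particular, each $R_j\le1+\gamma$.

\emph{Step 2. The normalization.} With $\tau=z^\sigma/(1+z^\sigma)$, we have $z\phi'(z)=\tau^{1/\sigma}(1-\tau)\le\sigma$. So $\phi$ is $\sigma$-Lipschitz in $\ln z$.

Consider the term $\phi(M_i/B_i)$ of $Z$. Removing a candidate with a lower score does not change it. Removing one with score $i$ changes it by at most $\sigma/(M_i-1)\le2\sigma/M_i$ if $M_i\ge2$, and by at most $1/B_i\le\sigma$ if $M_i=1$. Removing one with a higher score changes it by at most $\sigma\gamma/(L+M_{>i}-1)\le\sigma\gamma/M_{>i}$. Summing over candidates and over $i$,
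\[
\sum_jM_j\,|Z(M-\one_j)-Z(M)|\le(m+1)(2+\gamma)\sigma.
\]
The denominator of $h_k$ is at least $1/2$ and is $1$-Lipschitz in $Z$. Hence
\[
\left|\frac{h_k(M-\one_j)}{h_k(M)}-1\right|\le(R_j-1)+2R_j\,|Z(M-\one_j)-Z(M)|.
\]
Multiply by $N_j\le M_j$ and sum over $j$. By \eqref{e:sigma}, this gives \eqref{e:local}.

\emph{Step 3. Averaging.} For bounded $f$ and independent Poisson variables $N_j$ with means $\lambda_j$,
\[
\lambda_j\frac{\partial}{\partial\lambda_j}\E f(N)=\E\big[N_j\big(f(N)-f(N-\one_j)\big)\big].
\]
Take $f(N)=h_k(N+\one_k)$. Then \eqref{e:local} gives $\sum_j|\partial\ln\bar h_k/\partial\ln\lambda_j|\le\kappa$. The vectors $\lambda$ and $\lambda'$ have the same support. Integrating along the segment from $\ln\lambda$ to $\ln\lambda'$ on this support yields $|\ln\bar h_k(\lambda)-\ln\bar h_k(\lambda')|\le\kappa\eps$. \qed

\section*{Appendix B. General Scores}

\subsection*{B.1. Proof of Proposition \ref{p:ramsey}}
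We give the selector only candidates with positive integer scores and content $0$.

\emph{Step 1. Removing the values.} For a score sequence $s=(s_1,\dots,s_n)$ and $0\le i\le n$, let $\alpha(s,i)$ be the probability that the selector, given these draws, stops after exactly $n$ draws and returns the $i$-th. The index $i=0$ stands for abstention. The \emph{pattern} of $s$ is the weak order that it induces on the positions $1,\dots,n$.

Fix an integer $t\ge1$, and let $X$ be a set of $t$ positive integers. Each pattern of length at most $t$ is realized by exactly one sequence $s$ whose values form an initial segment of $X$. Colour $X$ by the list of the numbers $\lfloor t\alpha(s,i)\rfloor$, indexed by these patterns and by $i$. There are finitely many colours. By Ramsey's theorem, there is an infinite set $V_t$ whose $t$-element subsets all have the same colour.

Any set of at most $t$ elements of $V_t$ is an initial segment of such a subset. So, for sequences in $V_t$ of length at most $t$, the value $\alpha(s,i)$ is determined up to $1/t$ by $i$ and the pattern of $s$. By a diagonal argument, these values converge along a subsequence of $t$ to numbers $\alpha^*(s,i)$ that depend on $s$ only through its pattern.

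Let $Q$ be a distribution on a finite ordered set. Embed this set in $V_t$, preserving its order, and run the selector. The probability of stopping with sequence $s$ and choosing $i$ converges to $Q^n(s)\alpha^*(s,i)$. For every $t$, sequences longer than $n_0$ have total probability at most $T/n_0$. Hence the limits sum to one, and their mean length is at most $T$ by Fatou's lemma. The output distributions converge to a distribution $A^*(Q)$. The embedding preserves closeness and goodness, so $A^*$ satisfies the privacy and accuracy inequalities on every finite ordered set.

\emph{Step 2. Removing the adaptivity.} For $1\le r\le n$, let $\mu(n,r)$ be the average of $\alpha^*(s,i)$ over the $n!$ patterns without ties, where $i$ is the position of the $r$-th largest entry. Define $\mu(n,0)$ in the same way with $i=0$.

Let $Y_1,Y_2,\dots$ be independent with a density $f$ on $[0,1]$, and let $Q_D$ be the distribution of $\lceil DY_1\rceil/D$ for a positive integer $D$. For fixed $n$, the pattern of the rounded sample almost surely equals that of $(Y_1,\dots,Y_n)$ for all large $D$. The latter pattern is uniform among those without ties, and is independent of the order statistics.

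Let $D\to\infty$, using dominated convergence for each $n$ and the tail bound $T/n_0$. It follows that $\mu$ is a probability distribution with $\sum n\mu(n,r)\le T$. It also follows that $A^*(Q_D)$ converges weakly to the output distribution of the rank selector $\mu$ under $f$.

Rounding preserves closeness, so this rank selector satisfies the privacy inequality for all close densities on $[0,1]$. For uniform $f$, accuracy says that $A^*(Q_D)$ gives mass at least $1-\beta$ to the closed set $[1-p,1]$. The same then holds in the limit, so $\int_0^pg\ge1-\beta$.

\emph{Step 3. The density inequality.} Let $u,v\in(0,1)$ be such that $v/u$ and $(1-v)/(1-u)$ lie strictly between $1/a$ and $a$. Let $I=[1-u-h,\,1-u]$ for a small $h>0$. Let $f$ be uniform, and let $\tilde f$ equal
\[
\frac vu\ \text{ above }I,\qquad\frac1a\ \text{ on }I,\qquad\frac{1-v-h/a}{1-u-h}\ \text{ below }I.
\]
For small $h$, these densities are close. Privacy for the event $I$ gives
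\[
\int_u^{u+h}g\le a^{2+\eta}\int_v^{v+h/a}g.
\]
Dividing by $h$ and letting $h\to0$ yields $g(u)\le a^\kappa g(v)$. Every close pair is a limit of such pairs, as one sees by mixing it with $(1/2,1/2)$. Since $g$ is continuous, \eqref{e:g} follows. \qed

\subsection*{B.2. Proof of Proposition \ref{p:tail}}
Take the rank selector from Proposition \ref{p:ramsey}. We replace the quantile $u$ by its odds $y=u/(1-u)$, and define
\[
G(y)=g\Big(\frac y{1+y}\Big),\qquad F(y)=1-\int_0^y\frac{G(z)}{(1+z)^2}\,\df z.
\]
So $F(y)$ is the probability of not returning a candidate from the top fraction $y/(1+y)$, and $F(\rho)\le\beta$. Such a candidate can be returned only if it has been drawn. By Jensen's inequality,
\begin{equation}\label{e:jensen}
F(y)\ge\E(1+y)^{-n}\ge(1+y)^{-T}\ge e^{-Ty}.
\end{equation}
At $y=\rho$, this gives $T\rho\ge\ln(1/\beta)$.

The quantiles with odds $y$ and $ay$ are close, so $G(y)\le a^\kappa G(ay)$. For each integer $j$, let $H_j$ be the integral of $G$ over $[a^j\rho,a^{j+1}\rho]$. A change of variable gives $H_j\le a^\eta H_{j+1}$. Therefore
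\[
H_j\ge a^{-\eta j}H_0\qquad\text{and}\qquad H_{-j}\le a^{\eta j}H_0\qquad\text{for all }j\ge0.
\]
Let $\Lambda=\int_1^at^{-1-\eta}\,\df t$. The integral of $t^{-1-\eta}$ over $[a^j,a^{j+1}]$ is $\Lambda a^{-\eta j}$, and on that interval $a\rho t\ge a^{j+1}\rho$. Thus
\begin{equation}\label{e:H0}
\beta\ge F(\rho)\ge\sum_{j\ge0}\frac{H_j}{(1+a^{j+1}\rho)^2}\ge H_0\sum_{j\ge0}\frac{a^{-\eta j}}{(1+a^{j+1}\rho)^2}\ge\frac{H_0W}\Lambda.
\end{equation}
For $y\le\rho$, choose the integer $J\ge0$ with $y/a<a^{-J}\rho\le y$. Then
\[
F(y)\le F(\rho)+\sum_{j=1}^JH_{-j}\le\beta+\frac{H_0}\Lambda\int_{a^{-J}}^1\frac{\df t}{t^{1+\eta}}.
\]
Since $a^{-J}>y/(a\rho)$, combining this with \eqref{e:jensen} and \eqref{e:H0} gives \eqref{e:master}. \qed

\subsection*{B.3. Proof of Theorems 2 and 2$'$}

\emph{Lower bound for $\eta>0$.} Let a private and accurate selector have cost $T$. By Proposition \ref{p:tail}, $T\rho\ge\ln(1/\beta)\ge\eta$. So we may take $y=\eta/T$ in \eqref{e:master}. Since $\omega\le1$,
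\[
e^{-\eta}\le\beta\left(1+\frac{(a\rho T/\eta)^\eta-1}\omega\right)\le\frac\beta\omega\Big(\frac{a\rho T}\eta\Big)^\eta.
\]
Solving for $T$ gives the lower bound in Theorem \ref{t:main}.

\emph{Upper bound for $\eta>0$.} Let $n=\lceil\Gamma(1+\eta)^{1/\eta}/(p\beta^{1/\eta})\rceil$. Following Cohen et al.\ (2023), draw $V$ with density $\eta t^{\eta-1}$ on $[0,1]$. Then draw a binomial $(n,V)$ number of candidates and return the best, abstaining if there are none. The cost is $n\eta/(1+\eta)$.

For this rank selector, $1-\int_0^ug=\E(1-uV)^n$. Hence
\[
1-\int_0^pg\le\int_0^\infty e^{-npt}\,\eta t^{\eta-1}\,\df t=\frac{\Gamma(1+\eta)}{(np)^\eta}\le\beta,
\]
and $g(u)=n\eta\int_0^1t^\eta(1-ut)^{n-1}\,\df t$. If $v\le au$, then restricting the integral for $g(v)$ to $[0,1/a]$ and rescaling gives
\[
g(v)\ge a^{-\kappa}\,n\eta\int_0^1t^\eta(1-vt/a)^{n-1}\,\df t\ge a^{-\kappa}g(u).
\]
So \eqref{e:g} holds, and Proposition \ref{p:rank} applies.

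\emph{Comparison.} Part (a) of Theorem \ref{t:main} follows because, for $p\le1/2$, $\omega$ is at least its value at $p=1/2$. As $p\to0$, the ratio of the bounds tends to $e^{1+\eps}\Gamma(1+\eta)^{1/\eta}/(1+\eta)$. With $\gamma_E$ denoting Euler's constant,
\[
\ln\Gamma(1+\eta)\le\eta\ln(1+\eta)-\gamma_E\,\eta.
\]
Indeed, the two sides have the same value and the same derivative at $\eta=0$, and their second derivatives satisfy $\sum_{j\ge1}(j+\eta)^{-2}\le(1+\eta)^{-2}+(1+\eta)^{-1}$. So the limit is at most $e^{1-\gamma_E}e^\eps<1.53\,e^\eps$, which proves part (b).

\emph{The case $\eta=0$.} Let $\tau=p^{1/\beta}$. Following Papernot and Steinke (2022), return the best of $n$ draws, where each $n\ge1$ has probability $(1-\tau)^n/(n\ln(1/\tau))$. The cost is $(1-\tau)/(\tau\ln(1/\tau))\le1/\tau$, and
\[
1-\int_0^ug=\frac{\ln(\tau+(1-\tau)u)}{\ln\tau}.
\]
At $u=p$, this is at most $\ln p/\ln\tau=\beta$. Also, $g(u)$ is proportional to $1/(\tau+(1-\tau)u)$, so $g(u)\le ag(v)$ whenever $v\le au$. By Proposition \ref{p:rank}, $T^*\le p^{-1/\beta}$.

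Conversely, let $0<z\le\ln(1/\beta)$, and take $y=z/T\le\rho$ in \eqref{e:master}. This gives
\[
\ln T\ge\ln\frac z{a\rho}+W\Big(\frac{e^{-z}}\beta-1\Big),\qquad\text{where}\quad W=\ln\Big(1+\frac1{a\rho}\Big)-\frac1{1+a\rho}.
\]
For fixed $\beta$ and $z$, the lower bound is $(e^{-z}/\beta)\ln(1/p)+O(1)$ as $p\to0$. Letting $z\to0$ proves part (a) of Theorem 2$'$. Fixing $p$ and taking $z=1$ proves part (b). \qed

\section*{Appendix C. Extensions}

\subsection*{C.1. Logarithmically Many Scores}
The proof of Theorem \ref{t:main} uses an infinite score set. For fixed $\eps$, $\eta>0$ and $p$, the same order of cost is already forced by $O(\log(1/\beta))$ scores when candidates carry contents.

Take $\pi_k=c_02^{-k}$ for $1\le k\le m$, with the remaining mass on score $0$. By Proposition \ref{p:chain}, every private and accurate selector for $\{0,\dots,m\}$ has $q_k(\pi)=O(\beta2^{\eta k})$ for $k<m$. So $\sum_{k<m}q_k(\pi)\le C_2\beta2^{\eta m}$, where $C_2$ depends only on $\eps,\eta,p$. For small $\beta$, let $m$ be the largest integer for which this bound is at most $1/4$. Then $m=O(\log(1/\beta))$, and
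\begin{equation}\label{e:top}
q_m(\pi)\ge1/2\qquad\text{and}\qquad\pi_m=O(\beta^{1/\eta}).
\end{equation}
As in Section \ref{s:finiteproof}, the cost is at least $1/(2\pi_m)=\Omega(\beta^{-1/\eta})$.

\subsection*{C.2. Several Base Algorithms}
Suppose that there are $K$ sources $P^1,\dots,P^K$ with real-valued scores, and that the selector chooses adaptively which one to draw from. Privacy is required whenever each $P^i$ is replaced by a close source. Accuracy means that, with probability at least $1-\beta$, the output is good for every $P^i$ with $p=1/2$. In other words, it reaches the highest of the $K$ medians. The cost counts all draws.

\begin{theorem}
Fix $\eps>0$ and $\eta>0$. For all sufficiently small $\beta$, the optimal cost with $K$ sources is $\Theta(K\beta^{-1/\eta})$, uniformly in $K$.
\end{theorem}

\begin{proof}
For the upper bound, apply Theorem \ref{t:main} with $p=1/(2K)$ to the uniform mixture of the sources. A score that the mixture exceeds with probability at most $1/(2K)$ is exceeded by each source with probability at most $1/2$.

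For the lower bound, let $A$ be a private and accurate selector for $K$ sources, with cost $T$. Take $m$ and $\pi$ from Appendix C.1 with $p=1/2$. For a source $P$ with scores in $\{0,\dots,m\}$, let $P^\circ$ be the censored source that replaces every candidate with score $m$ by the dummy candidate $(-1,0)$.

Define a single-source selector $A_i$ as follows. It runs $A$ with $P$ as the $i$-th source and $P^\circ$ as every other source, simulating $P^\circ$ by censoring draws from $P$. If $A$ returns the dummy, $A_i$ abstains. Censoring preserves closeness, so $A_i$ is private. The dummy is never good for $P$, so $A_i$ is accurate. By \eqref{e:top}, each $A_i$ returns score $m$ under $P_\pi$ with probability at least $1/2$.

Now run $A$ with all $K$ sources equal to $P_\pi^\circ$. Some source $i$ is used at most $T/K$ times in expectation. Couple this run with that of $A_i$ by using the same underlying draws and the same internal randomness. The two runs agree until an underlying draw for source $i$ has score $m$. By Wald's identity, this happens with probability at most $\pi_mT/K$. If it does not happen, $A_i$ cannot return score $m$. Hence $T\ge K/(2\pi_m)=\Omega(K\beta^{-1/\eta})$.
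\end{proof}

\section*{References}
\small

Alon, N., R. Livni, M. Malliaris, and S. Moran (2019): ``Private PAC Learning Implies Finite Littlestone Dimension,'' \emph{STOC}.

Chaturvedi, A., M. Henzinger, and J. Upadhyay (2026): ``Near-Optimal Generalized Private Testing,'' arXiv:2605.21601.

Cohen, E., X. Lyu, J. Nelson, T. Sarl\'os, and U. Stemmer (2023): ``Generalized Private Selection and Testing with High Confidence,'' \emph{ITCS}; arXiv:2211.12063.

Correa, J., P. D\"utting, F. Fischer, and K. Schewior (2019): ``Prophet Inequalities for I.I.D. Random Variables from an Unknown Distribution,'' \emph{EC}.

Dwork, C., F. McSherry, K. Nissim, and A. Smith (2006): ``Calibrating Noise to Sensitivity in Private Data Analysis,'' \emph{TCC}.

Ghazi, B., P. Kamath, A. Knop, R. Kumar, P. Manurangsi, and C. Zhang (2025): ``Private Hyperparameter Tuning with Ex-Post Guarantee,'' arXiv:2508.15183.

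Gupta, A., K. Ligett, F. McSherry, A. Roth, and K. Talwar (2010): ``Differentially Private Combinatorial Optimization,'' \emph{SODA}.

Hardt, M., and K. Talwar (2010): ``On the Geometry of Differential Privacy,'' \emph{STOC}.

Koskela, A., R. Redberg, and Y.-X. Wang (2024): ``Privacy Profiles for Private Selection,'' arXiv:2402.06701.

Liu, J., and K. Talwar (2019): ``Private Selection from Private Candidates,'' \emph{STOC}; arXiv:1811.07971.

Moran, S., M. Snir, and U. Manber (1985): ``Applications of Ramsey's Theorem to Decision Tree Complexity,'' \emph{Journal of the ACM}, 32, 938--949.

Papernot, N., and T. Steinke (2022): ``Hyperparameter Tuning with Renyi Differential Privacy,'' \emph{ICLR}; arXiv:2110.03620.

Talwar, K. (2024): ``Privacy-Computation Trade-offs in Private Repetition and Metaselection,'' arXiv:2410.19012.

Xiang, Z., T. Wang, C. Wang, and D. Wang (2024): ``Revisiting Differentially Private Hyper-parameter Tuning,'' arXiv:2402.13087.

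\end{document}
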